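\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newcommand{\bC}{{\mathbf C}}
\newcommand{\bF}{{\mathbf F}}
\newcommand{\bO}{{\mathbf O}}
\newcommand{\bZ}{{\mathbf Z}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Syl}{\operatorname{Syl}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\acd}{\operatorname{acd}}
\newcommand{\sol}{\operatorname{sol}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{que}[thm]{Question}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Bounded average character degree]{The structure of finite groups of bounded average character degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

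\begin{abstract}
We prove that every finite group $G$ has a normal subgroup $H$, abelian modulo its Fitting subgroup $\bF(H)$, such that $|G:H|$ and the nilpotency class of $\bF(H)$ are bounded in terms of the average character degree $\acd(G)$. This extends to all finite groups a theorem of Moret\'o on groups with trivial solvable radical, and the proof does not use the classification of finite simple groups. It follows that the derived length of a solvable group is bounded in terms of $\acd(G)$. We also show that $\acd(G/N)\leq\acd(G)^2$, with optimal exponent, and that the index of the solvable radical is polynomially bounded in $\acd(G)$.
\end{abstract}

\maketitle

\section{Introduction}

A finite group whose conjugacy classes are small on average is close to being abelian. P.~M.~Neumann \cite{neu} proved that it has a normal subgroup of bounded index whose derived subgroup has bounded order. R.~Guralnick and G.~Robinson \cite{gr} found explicit bounds, in terms of the average class size, for the index of the Fitting subgroup $\bF(G)$, the index of the solvable radical $\sol(G)$ and, in the solvable case, the derived length. The corresponding invariant for characters, studied in \cite{ilm}, is
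$$
\acd(G)=\frac{1}{k(G)}\sum_{\chi\in\Irr(G)}\chi(1),
$$
where $k(G)=|\Irr(G)|$. Most results on it concern small values. For example, $\acd(G)<16/5$ forces $G$ to be solvable \cite{mn}.

For arbitrary values, the closest earlier result is Theorem A of A.~Moret\'o \cite{mor}: \emph{if $\sol(G)=1$, then $|G|$ is bounded in terms of $\acd(G)$}. Its proof uses the classification of finite simple groups, and Moret\'o asked for one that does not. He left open whether $|G:\sol(G)|$ is bounded in general. He also asked whether the derived length of a solvable group is bounded in terms of $\acd(G)$, noting that this was unknown even for $p$-groups (Question 5.4 of \cite{mor}). Our main result settles these three problems.

\begin{thmA}
Every finite group $G$ has a normal subgroup $H$ such that $H/\bF(H)$ is abelian and both $|G:H|$ and the nilpotency class of $\bF(H)$ are bounded above in terms of $\acd(G)$.
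\end{thmA}

If $\sol(G)=1$, then $H=1$ and we recover Moret\'o's theorem. As observed in \cite{mor}, the Frobenius groups of order $p(p-1)$ have average character degree less than $2$, so the abelian quotient $H/\bF(H)$ cannot be dispensed with. Example \ref{exclass} shows that the class of $\bF(H)$ cannot be bounded by an absolute constant. Writing $\bF_2(G)/\bF(G)=\bF(G/\bF(G))$, we have the following immediate consequence.

\begin{corB}
Let $G$ be a finite group. Then $|G:\bF_2(G)|$, $|G:\sol(G)|$ and the derived length of $\sol(G)$ are bounded above in terms of $\acd(G)$.
\end{corB}

Neither Theorem A nor Corollary B depends on the classification.

One difficulty with $\acd(G)$ has been its behavior under quotients. Question 5.1 of \cite{mor} asks whether $\acd(G/N)$ is bounded in terms of $\acd(G)$, and whether in fact $\acd(G/N)\leq\acd(G)$. This inequality is known when $\acd(G)$ is at most the smallest prime divisor of $|G|$ (Lemma 2.5 of \cite{mar}, where it is credited to Moret\'o). We show that the first part of the question has an affirmative answer and the second a negative one.

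\begin{thmC}
If $N$ is a normal subgroup of a finite group $G$, then $\acd(G/N)\leq\acd(G)^2$. The exponent $2$ cannot be lowered, even at the cost of a multiplicative constant.
\end{thmC}

The bounds that come out of the proof of Theorem A are very large. For the solvable radical, the classification yields a polynomial one.

\begin{thmD}
If $G$ is a finite group, then $|G:\sol(G)|\leq\acd(G)^{75}$. If $\sol(G)=1$, then $|G|\leq\acd(G)^{50}$.
\end{thmD}

This falls short of the exponent $4$ proposed in Question 5.2 of \cite{mor}, which we do not settle.

Three ideas in the proof of Theorem A come from elsewhere. We transfer I.~Ruzsa's covering argument \cite{ruz} from sumsets to products of characters. We use the fact that a dense subset generates a subgroup in boundedly many steps, as in \cite{neu}. Finally, our search for proper subgroups with large abelianization is modeled on J.~Thompson's observation \cite{tho} that a $p$-group of class larger than $2$ has a proper subgroup whose abelianization is at least as large as its own (see \cite{ls} for recent developments).

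All groups are finite, and unexplained notation is that of \cite{isa}. A quantity is \emph{$a$-bounded} if it is bounded above by a function of $a$ alone.

\section{Proof of Theorem A}

For $\mathcal S\subseteq\Irr(G)$, let $T(\mathcal S)=\sum_{\chi\in\mathcal S}\chi(1)$. We put
$$
T(G)=T(\Irr(G))\qquad\text{and}\qquad t(G)=\frac{T(G)}{|G:G'|}.
$$
Thus $1\leq\acd(G)\leq t(G)$. We will first pass to a subgroup of bounded index on which $t$ is bounded, and then describe the groups with this stronger property.

If $\mathcal R,\mathcal S\subseteq\Irr(G)$, then $\mathcal R\mathcal S$ denotes the set of irreducible constituents of the characters $\psi\chi$ with $\psi\in\mathcal R$ and $\chi\in\mathcal S$. This product of sets is associative. We abbreviate $\{\psi\}\mathcal S$ to $\psi\mathcal S$.

\begin{lem}\label{basic}
Let $H\leq G$ and $N\trianglelefteq G$.
\begin{enumerate}[\rm(i)]
\item If $\mathcal S\subseteq\Irr(H)$ and $\mathcal S^*$ is the set of irreducible characters of $G$ lying over some member of $\mathcal S$, then $T(\mathcal S)\leq T(\mathcal S^*)$. Also, $T(H)\leq T(G)\leq|G:H|T(H)$.
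\item If $\psi\in\Irr(G)$ and $\mathcal S\subseteq\Irr(G)$, then $T(\mathcal S)\leq\psi(1)T(\psi\mathcal S)$.
\item $t(H)\leq|G:H|t(G)$ and $t(G/N)\leq t(G)$.
\item If $\chi\in\Irr(G)$, then $\chi(1)\leq t(G)[\chi_{G'},\chi_{G'}]$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Every member of $\mathcal S$ is a constituent of $\sum_{\chi\in\mathcal S^*}\chi_H$, and every irreducible character of $G$ is a constituent of $\sum_{\varphi\in\Irr(H)}\varphi^G$.

(ii) Every member of $\mathcal S$ is a constituent of $\overline\psi\sum_{\eta\in\psi\mathcal S}\eta$.

(iii) The first inequality follows from (i) and $|G:G'|\leq|G:H||H:H'|$. For the second, put $r=|G'N:G'|$ and choose linear characters $\lambda_1,\dots,\lambda_r$ of $G$ with distinct restrictions to $N$. The sets $\lambda_i\Irr(G/N)$ are disjoint, so $T(G)\geq rT(G/N)$. Now divide by $|G:G'|=r|G:G'N|$.

(iv) The group $\Lambda=\Irr(G/G')$ acts on $\Irr(G)$ by multiplication. Since $(\chi_{G'})^G=\sum_{\lambda\in\Lambda}\lambda\chi$, the stabilizer of $\chi$ has order $[\chi_{G'},\chi_{G'}]$. The degrees in the orbit of $\chi$ therefore add up to $\chi(1)|G:G'|/[\chi_{G'},\chi_{G'}]$, and this is at most $T(G)$.
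\end{proof}

For the reduction we need two classical results. By Jordan's theorem, a group with a faithful character of degree at most $n$ has an abelian subgroup of $n$-bounded index. By the Isaacs--Passman theorem, the same holds for a group all of whose irreducible characters have degree at most $n$. (See Theorems 14.12 and 12.23 of \cite{isa}.)

\begin{thm}\label{reduction}
If $\acd(G)\leq a$, then $G$ has a normal subgroup $A$ such that $|G:A|$ and $t(A)$ are $a$-bounded.
\end{thm}

\begin{proof}
Put $D=2a$ and $\mathcal X=\{\chi\in\Irr(G)\mid\chi(1)\leq D\}$. This set contains $1_G$ and is closed under complex conjugation. Moreover,
\begin{equation}\label{many}
|\mathcal X|\geq k(G)/2\geq T(G)/D.
\end{equation}
Choose $\mathcal Y\subseteq\mathcal X^3$ maximal such that the sets $\psi\mathcal X$, for $\psi\in\mathcal Y$, are pairwise disjoint. The members of $\mathcal Y$ have degree at most $D^3$. By Lemma \ref{basic}(ii) and \eqref{many}, we have $T(\psi\mathcal X)\geq T(G)/D^4$ for each of them. Hence $|\mathcal Y|\leq D^4$.

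Let $\varphi\in\mathcal X^3$. By maximality, there are $\psi\in\mathcal Y$ and $\chi_1,\chi_2\in\mathcal X$ with $[\varphi\chi_1,\psi\chi_2]\neq0$. Then $\varphi$ is a constituent of $\psi\chi_2\overline{\chi_1}$. Thus $\mathcal X^3\subseteq\mathcal Y\mathcal X^2$, and by induction
$$
\mathcal X^{n+2}\subseteq\mathcal Y^n\mathcal X^2\qquad\text{for all }n\geq1.
$$
Let $K$ and $N$ be the intersections of the kernels of the members of $\mathcal X$ and of $\mathcal Y$, respectively. By the Burnside--Brauer theorem (Theorem 4.3 of \cite{isa}), every irreducible character of $G/K$ belongs to $\mathcal X^n$ for all large $n$. Therefore
$$
\Irr(G/K)\subseteq\Irr(G/N)\,\mathcal X^2.
$$

The group $G/N$ has a faithful character of degree at most $D^7$, so it has an abelian subgroup of $a$-bounded index $j$. Its irreducible characters then have degree at most $j$, and those of $G/K$ have degree at most $jD^2$. Applying the Isaacs--Passman theorem and taking a core, we find an abelian normal subgroup $A/K$ of $G/K$ of $a$-bounded index. By \eqref{many} and Lemma \ref{basic}(i),
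$$
|A:A'|\geq\frac{|G:K|}{|G:A|}\geq\frac{|\mathcal X|}{|G:A|}\geq\frac{T(A)}{D|G:A|}.
$$
So $t(A)\leq D|G:A|$.
\end{proof}

Our next aim is to show that $G'$ is almost nilpotent when $t(G)$ is bounded. We use the following theorem of G.~Bergman and H.~Lenstra \cite{bl}: \emph{if $P\leq G$ and $|P:P\cap P^g|\leq n$ for all $g\in G$, then there is $L\trianglelefteq G$ such that $|P:P\cap L|$ and $|L:P\cap L|$ are $n$-bounded.} Note that the bound in the next lemma does not depend on $p$.

\begin{lem}\label{sylow}
Let $P\in\Syl_p(G)$ and $t\geq1$. If $P$ has at least $|\Syl_p(G)|/t$ orbits on $\Syl_p(G)$, then $|P:\bO_p(G)|$ is $t$-bounded.
\end{lem}

\begin{proof}
The $P$-orbit of $P^g$ has size $f(g)=|P:P\cap P^g|$. So the hypothesis says that the average of $1/f(g)$ over $g\in G$ is at least $1/t$. It follows that
$$
B=\{g\in G\mid f(g)\leq2t\}
$$
has at least $|G|/(2t)$ elements. Also $P\subseteq B=B^{-1}$. Put $G_0=\langle B\rangle$, so that $|G:G_0|\leq2t$.

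Suppose that some element of $G_0$ has length $\ell$ as a word in $B$. Then there are elements $g_i$ of length $3i$ for $0\leq i\leq\lfloor\ell/3\rfloor$, and the sets $g_iB$ are pairwise disjoint. Hence $\ell<6t$. Since
$$
f(gh)\leq|P:P\cap P^h|\,|P^h:P^h\cap P^{gh}|=f(h)f(g),
$$
we have $f(g)\leq(2t)^{6t}$ for all $g\in G_0$.

By the Bergman--Lenstra theorem, there is $L\trianglelefteq G_0$ with $|P:P\cap L|$ and $|L:P\cap L|$ both $t$-bounded. The core of $P\cap L$ in $L$ lies in $\bO_p(L)\leq\bO_p(G_0)$ and has $t$-bounded index in $P$. So $|P:\bO_p(G_0)|$ is $t$-bounded. Finally, the core $C$ of $G_0$ in $G$ has $t$-bounded index, and $\bO_p(G_0)\cap C\leq\bO_p(C)\leq\bO_p(G)$.
\end{proof}

\begin{thm}\label{derived}
If $t(G)\leq t$, then $|G':\bF(G')|$ is $t$-bounded.
\end{thm}

\begin{proof}
Let $P\in\Syl_p(G')$, and let $\pi=\sum m_\chi\chi$ be the permutation character of $G$ on $\Syl_p(G')$, where $\chi$ runs over $\Irr(G)$. By Lemma \ref{basic}(iv),
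$$
[\pi_{G'},\pi_{G'}]\geq\sum m_\chi[\chi_{G'},\chi_{G'}]\geq\frac1t\sum m_\chi\chi(1)=\frac{|\Syl_p(G')|}{t}.
$$
As $G'$ is transitive, the left side is the number of orbits of ${\mathbf N}_{G'}(P)$ on $\Syl_p(G')$, and $P$ has at least as many orbits. Lemma \ref{sylow}, applied to $G'$, gives a $t$-bounded integer $m$ such that $|P:\bO_p(G')|\leq m$ for every prime $p$. Thus $|G':\bF(G')|$ divides $m!$.
\end{proof}

\begin{thm}\label{nilab}
If $t(G)\leq t$, then $G$ has a subgroup of $t$-bounded index whose derived subgroup is nilpotent.
\end{thm}

\begin{proof}
Put $F=\bF(G)$. By Theorem \ref{derived}, $G'F/F$ has $t$-bounded order. So $C=\bC_G(G'F/F)$ is a normal subgroup of $t$-bounded index, $\bF(C)=F$, and $C/F$ is nilpotent of class at most $2$. By Lemma \ref{basic}(iii), after enlarging $t$ we may assume that $G=C$. In particular, $G$ is solvable.

Since $\bF(G/\Phi(G))=F/\Phi(G)$, the same lemma allows us to assume that $\Phi(G)=1$. By Gasch\"utz's theorem (Theorem 1.12 of \cite{mw}), $F=\bC_G(F)$ is a direct product of minimal normal subgroups of $G$ and has a complement $M$ in $G$. Among these direct factors we can choose $V_1,\dots,V_s$, none of them centralized by $G'$, such that $s\leq\log_2|G'F:F|$ and $H=\bigcap_i\bC_G(V_i)$ satisfies $H\cap G'F=F$. Then $H'\leq F$. It remains to bound the order of $R=G/\bC_G(V)$ for each $V=V_i$.

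The group $R$ has class exactly $2$ and acts faithfully and irreducibly on $V$. Let $q$ be the order of the field $E=\End_R(V)$ and let $d=\dim_EV$. Then $d\geq2$ and $\bZ(R)\leq E^\times$. Under the conjugation action of $R$ on $\End_E(V)$, an element $r\in R$ is an eigenvector with character $g\mapsto[r,g]\in E^\times$. Distinct cosets of $\bZ(R)$ give distinct characters, so $|R:\bZ(R)|\leq d^2$ and $|R|\leq qd^2$.

Write $F=V\times W$ with $W\trianglelefteq G$. Then $G/W\bC_M(V)\cong V\rtimes R$, and this group has abelianization $R/R'$. By Lemma \ref{basic}(i) and (iii),
$$
t\geq t(V\rtimes R)\geq\frac{|V|}{|R|}\geq\frac{q^{d-1}}{d^2}.
$$
Since $q,d\geq2$, this bounds $d$ and $q$, and hence $|R|$.
\end{proof}

We turn to the nilpotency class. The subgroups with large abelianization that we need are inertia groups.

\begin{lem}\label{inertia}
Let $\theta$ be a linear character of $G'$ and let $I=I_G(\theta)$. Let $N\trianglelefteq G$ with $N\leq\Ker\theta$. Then all $G$-conjugates of $\theta$ agree on $I'N$, and $|I:I'N|\geq|G:G'|$.
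\end{lem}

\begin{proof}
Let $x,y\in I$ and $g\in G$. In the metabelian group $G/G''$ the Jacobi identity holds, that is,
$$
[x,y,g][y,g,x][g,x,y]\in G''\leq\Ker\theta.
$$
As $x$ and $y$ fix $\theta$, the last two factors lie in $\Ker\theta$. Hence so does the first, and $\theta([x,y]^g)=\theta([x,y])$. Therefore the conjugates of $\theta$ agree on $I'$. They are all trivial on $N$.

We now have $|G:I|$ distinct linear characters of $G'$ with the same restriction to $I'N$, so $|G':I'N|\geq|G:I|$. Since $G'\leq I$, multiplying by $|I:G'|$ gives the result.
\end{proof}

\begin{lem}\label{metab}
If $G$ is metabelian, then $\bF(G)$ has class at most $4t(G)$.
\end{lem}

\begin{proof}
We may assume that $G'>1$. Put $F=\bF(G)$, $M_0=G'\leq F$ and $M_{i+1}=[M_i,F]$. Let $s$ be the largest integer with $M_s>1$. Then $F$ has class at most $s+2$.

Fix $i$ with $1\leq i\leq s$, and choose $\theta\in\Irr(G')$ trivial on $M_{i+1}$ but not on $M_i$. Put $I=I_G(\theta)$ and $J=I'M_{i+1}$. Since $\theta$ is nontrivial on $[M_{i-1},F]$, some conjugate of $\theta$ differs from $\theta$ on $M_{i-1}$. By Lemma \ref{inertia}, $M_{i-1}\not\leq J$ and $|I:J|\geq|G:G'|$.

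Hence at least $|G:G'|/2$ linear characters of $I/J$ are nontrivial on $M_{i-1}$. An irreducible character of $G$ lying over one of them has $M_{i+1}$ in its kernel, but not $M_{i-1}$. By Lemma \ref{basic}(i),
$$
T(G/M_{i+1})-T(G/M_{i-1})\geq|G:G'|/2.
$$
Adding these inequalities for odd $i\leq s$, we obtain $t(G)\geq1+s/4$. So $s+2\leq4t(G)$.
\end{proof}

To go beyond metabelian groups we use a theorem of P.~Hall \cite{hal}: \emph{if $N\trianglelefteq F$, and $N$ and $F/N'$ are nilpotent of class at most $c$ and $d$ respectively, then $F$ is nilpotent of class bounded in terms of $c$ and $d$.}

\begin{thm}\label{class}
If $G'$ is nilpotent and $t(G)\leq t$, then the class of $\bF(G)$ is $t$-bounded.
\end{thm}

\begin{proof}
We may assume that $2t$ is an integer, and we argue by induction on it. There is nothing to prove if $t<1$. By Lemma \ref{metab}, we may assume that $G''>1$.

We claim that some linear character of $G'$ is not $G$-invariant. Otherwise $[G',G]\leq G''$, and the three subgroups lemma gives
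$$
G''=[G,G,G']\leq[G',G,G]\leq[G'',G]\leq[G',G,G']\leq[G'',G'].
$$
This is impossible, because $G'$ is nilpotent and $G''>1$.

Let $I$ be the inertia group of such a character, so that $G'\leq I<G$. The character $\sum_{\chi\in\Irr(G)}\chi_I$ contains every irreducible character of $I$, and it contains each member of $\Irr(I/G')$ at least $|G:I|$ times. Thus
$$
T(G)\geq T(I)+|I:G'|(|G:I|-1)\geq T(I)+|G:G'|/2.
$$
By Lemma \ref{inertia}, $|I:I'|\geq|G:G'|$, and so $t(I)\leq t-1/2$. By induction, $N=\bF(I)$ has $t$-bounded class.

Now $G'\leq N\leq\bF(G)$ and $N\trianglelefteq G$, so $G/N'$ is metabelian. By Lemmas \ref{basic}(iii) and \ref{metab}, its nilpotent normal subgroup $\bF(G)/N'$ has class at most $4t$. Hall's theorem completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $a=\acd(G)$ and take $A$ as in Theorem \ref{reduction}. By Theorem \ref{nilab}, $A$ has a subgroup of $a$-bounded index with nilpotent derived subgroup. Let $H$ be the core of this subgroup in $G$. Then $|G:H|$ is $a$-bounded and $H'\leq\bF(H)$. Since $t(H)\leq|A:H|t(A)$ is $a$-bounded, Theorem \ref{class} bounds the class of $\bF(H)$.
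\end{proof}

Corollary B follows because $H\leq\bF_2(G)\leq\sol(G)$, and both $|G:H|$ and the derived length of $H$ are bounded.

\section{Quotients and the index of the solvable radical}

If $N\trianglelefteq G$ and $\theta\in\Irr(N)$, let $\acd(G|\theta)$ be the average degree of the characters in $\Irr(G|\theta)$. These sets partition $\Irr(G)$ as $\theta$ runs over representatives of the $G$-orbits, so
\begin{equation}\label{min}
\acd(G|\theta)\leq\acd(G)\quad\text{for some }\theta\in\Irr(N).
\end{equation}
We will use Gallagher's inequalities \cite{gal}: $k(H)\leq|G:H|k(G)$ for $H\leq G$, and $k(G)\leq k(N)k(G/N)$ for $N\trianglelefteq G$.

\begin{lem}\label{fiber}
Let $N\trianglelefteq G$, $Q=G/N$ and $\theta\in\Irr(N)$. Then
$$
\acd(Q)\leq\acd(G|\theta)^2\qquad\text{and}\qquad\frac{|Q|^{1/2}}{k(Q)}\leq\acd(G|\theta)^{3/2}.
$$
\end{lem}

\begin{proof}
Put $I=I_G(\theta)$, $H=I/N$, $m=|Q:H|$ and $x=\acd(G|\theta)$. Let $\Irr(I|\theta)=\{\psi_1,\dots,\psi_r\}$, where $\psi_j(1)=e_j\theta(1)$ and $e_1\leq\dots\leq e_r$. Put $\sigma=e_1+\dots+e_r$. We have $\sum e_j^2=|H|$. By Problem 11.10 of \cite{isa}, $r$ is the number of $\theta$-special classes of $H$, so $r\leq k(H)\leq mk(Q)$. The Clifford correspondence gives $x\geq m\sigma/r$.

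If $\beta\in\Irr(H)$, then $\beta\psi_1$ has some $\psi_j$ as a constituent, and so $\beta$ is a constituent of $\psi_j\overline{\psi_1}$. The constituents of $\psi_j\overline{\psi_1}$ that are trivial on $N$ have total degree $[(\psi_j)_N,(\psi_1)_N]=e_je_1$, counting multiplicities. Hence $T(H)\leq e_1\sigma\leq\sigma^2/r$. By Lemma \ref{basic}(i),
$$
\acd(Q)=\frac{T(Q)}{k(Q)}\leq\frac{mT(H)}{r/m}\leq\frac{m^2\sigma^2}{r^2}\leq x^2.
$$

For the second inequality, note that $\sigma\geq|H|^{1/2}$, so
$$
x\geq\frac{|H|^{1/2}}{k(Q)}=\frac{|Q|^{1/2}}{m^{1/2}k(Q)}.
$$
Since also $x\geq m$, the result follows.
\end{proof}

The inequality in Theorem C follows from \eqref{min} and Lemma \ref{fiber}. Its sharpness is shown in Example \ref{exquot}.

Theorem D requires two results that depend on the classification. J.~Fulman and R.~Guralnick \cite{fg} proved that $k(X)\leq|X|^{0.41}$ for every almost simple group $X$. M.~Garonzi and A.~Mar\'oti \cite{gm} proved that a permutation group of degree $n\geq4$ has at most $5^{(n-1)/3}$ conjugacy classes. In particular, $5^{n/3}$ is an upper bound in every degree. The next lemma is a small sharpening, with the same kind of proof, of the bound $k(Q)\leq|Q|^{1/2}$ in Theorem 9 of \cite{gr}.

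\begin{lem}\label{classes}
If $\sol(Q)=1$, then $k(Q)\leq|Q|^{0.48}$.
\end{lem}

\begin{proof}
Let $S_1,\dots,S_n$ be the simple factors of the socle of $Q$, and let $K$ be the kernel of the action of $Q$ on this set. Put $K_i=\bC_K(S_1\cdots S_i)$. In the series $K=K_0\geq\dots\geq K_n=1$, the factor $K_{i-1}/K_i$ is almost simple with socle isomorphic to $S_i$. Hence $k(K)\leq|K|^{0.41}$ and $|K|\geq60^n$.

The group $P=Q/K$ is a permutation group of degree $n$. Since $5^{0.52/3}<1.33<60^{0.07}$, we have
$$
k(P)\leq|P|^{0.48}\,(5^{n/3})^{0.52}\leq|P|^{0.48}|K|^{0.07}.
$$
Thus $k(Q)\leq k(K)k(P)\leq|Q|^{0.48}$.
\end{proof}

\begin{proof}[Proof of Theorem D]
Let $Q=G/\sol(G)$. By \eqref{min} and Lemmas \ref{fiber} and \ref{classes}, $|Q|^{1/50}\leq\acd(G)^{3/2}$, which is the first assertion. If $\sol(G)=1$, then $\acd(G)\geq|G|^{1/2}/k(G)\geq|G|^{1/50}$.
\end{proof}

\section{Examples}

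We begin by completing the proof of Theorem C.

\begin{exa}\label{exquot}
Fix $m\geq2$, and let $p$ and $\ell$ be odd primes congruent to $1$ modulo $m$. Let $E$ be extraspecial of order $p^3$ and exponent $p$. Let a cyclic group $C$ of order $m$ act on $E$, trivially on $\bZ(E)$ and with eigenvalues $\zeta,\zeta^{-1}$ on $E/\bZ(E)$, where $\zeta\in\mathbb F_p^\times$ has order $m$. The group $Q=E\rtimes C$ has $m$ linear characters, $(p^2-1)/m$ irreducible characters of degree $m$, and $m(p-1)$ of degree $p$. So
$$
\acd(Q)=\frac{m+(p^2-1)+mp(p-1)}{m+(p^2-1)/m+m(p-1)},
$$
which tends to $m(m+1)$ as $p\to\infty$. Fix $p$ such that $\acd(Q)>m^2$.

Let $G=V\rtimes Q$, where $V$ is cyclic of order $\ell$ and $Q$ acts on $V$ with kernel $E$. The nonprincipal characters of $V$ form $(\ell-1)/m$ orbits and have inertia group $V\times E$. Over each orbit there is one character of degree $m\varphi(1)$ for each $\varphi\in\Irr(E)$. Hence, as $\ell\to\infty$,
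$$
\acd(G)\longrightarrow m\acd(E)=m\,\frac{2p^2-p}{p^2+p-1}<2m.
$$
For large $\ell$ we therefore have $\acd(G)<2m$ and $\acd(G/V)>m^2$. As $m$ is arbitrary, no inequality $\acd(G/N)\leq c\acd(G)^\gamma$ with $\gamma<2$ holds for all groups.

A small instance of the failure of monotonicity is given by $(m,p,\ell)=(2,7,3)$. Here $|G|=2058$ and $\acd(G)=316/93<134/38=\acd(G/V)$.
\end{exa}

The second example concerns the class of $\bF(H)$ in Theorem A.

\begin{exa}\label{exclass}
Let $n\geq2$, let $R=\mathbb F_p[x]/(x^n)$ and let $G=R\rtimes U$, where $U=1+xR$ acts by multiplication. This is a $p$-group of class $n$, with $G'=xR$ and $|G:G'|=p^n$. The orbits of $U$ on $R$ are $\{0\}$ and the sets $cx^i+x^{i+1}R$, where $c\in\mathbb F_p^\times$ and $0\leq i<n$. So $U$ has at most $np$ orbits on $R$, and hence on $\Irr(R)$. Each character of $R$ extends to its inertia group, so each orbit contributes $|U|=p^{n-1}$ to $T(G)$. Therefore $\acd(G)\leq t(G)\leq n$.

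If $p$ is large in terms of $n$, then the only subgroup of $G$ of $n$-bounded index is $G$ itself. Thus the bound for the class in Theorem A has to grow with $\acd(G)$.
\end{exa}

\section{Further remarks and questions}

The dihedral $2$-groups have average character degree less than $2$ and unbounded class. So in Theorem A it is necessary to pass to a subgroup, even for $p$-groups. On the other hand, the groups in Example \ref{exclass} are metabelian. They leave open the following possibility.

\begin{que}
Is there an absolute constant $d$ such that every group $G$ has a solvable subgroup of derived length at most $d$ whose index is bounded in terms of $\acd(G)$?
\end{que}

By Theorem \ref{reduction}, it would be enough to answer this with $t(G)$ in place of $\acd(G)$.

B.~Zhang \cite{zha} has recently proved Gluck's conjecture, which bounds $|G:\bF(G)|$ for solvable $G$ by the square of the largest character degree. For the average degree, the correct subgroup to consider is $\bF_2(G)$, and Corollary B and Theorem D suggest asking for a bound of the same shape.

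\begin{que}
Is there an absolute constant $c$ such that $|G:\bF_2(G)|\leq\acd(G)^c$ for every group $G$?
\end{que}

\begin{thebibliography}{99}

\bibitem{bl} G. M. Bergman, H. W. Lenstra, Jr., Subgroups close to normal subgroups, J. Algebra 127 (1989), 80--97.

\bibitem{fg} J. Fulman, R. Guralnick, Bounds on the number and sizes of conjugacy classes in finite Chevalley groups with applications to derangements, Trans. Amer. Math. Soc. 364 (2012), 3023--3070.

\bibitem{gal} P. X. Gallagher, The number of conjugacy classes in a finite group, Math. Z. 118 (1970), 175--179.

\bibitem{gm} M. Garonzi, A. Mar\'oti, On the number of conjugacy classes of a permutation group, J. Combin. Theory Ser. A 133 (2015), 251--260.

\bibitem{gr} R. Guralnick, G. Robinson, On the commuting probability in finite groups, J. Algebra 300 (2006), 509--528.

\bibitem{hal} P. Hall, Some sufficient conditions for a group to be nilpotent, Illinois J. Math. 2 (1958), 787--801.

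\bibitem{isa} I. M. Isaacs, \emph{Character Theory of Finite Groups}, AMS Chelsea, Providence, 2006.

\bibitem{ilm} I. M. Isaacs, M. Loukaki, A. Moret\'o, The average degree of an irreducible character of a finite group, Israel J. Math. 197 (2013), 55--67.

\bibitem{ls} F. Lisi, L. Sabatini, On groups with large verbal quotients, arXiv:2203.12021.

\bibitem{mw} O. Manz, T. Wolf, \emph{Representations of Solvable Groups}, Cambridge University Press, 1993.

\bibitem{mar} J. Mart\'inez, Supersolvability and nilpotency in terms of the commuting probability and the average character degree, arXiv:2301.07633.

\bibitem{mor} A. Moret\'o, The average character degree of finite groups and Gluck's conjecture, arXiv:2209.09279.

\bibitem{mn} A. Moret\'o, H. N. Nguyen, On the average character degree of finite groups, Bull. London Math. Soc. 46 (2014), 454--462.

\bibitem{neu} P. M. Neumann, Two combinatorial problems in group theory, Bull. London Math. Soc. 21 (1989), 456--458.

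\bibitem{ruz} I. Z. Ruzsa, An analog of Freiman's theorem in groups, Ast\'erisque 258 (1999), 323--326.

\bibitem{tho} J. G. Thompson, A replacement theorem for $p$-groups and a conjecture, J. Algebra 13 (1969), 149--151.

\bibitem{zha} B. Zhang, A proof of Gluck's conjecture, arXiv:2608.11525.

\end{thebibliography}

\end{document}
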